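\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\tPi}{\mathsf{Pi}}
\newcommand{\tSig}{\mathsf{Sig}}
\newcommand{\tUnit}{\mathsf{Unit}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\mathrm{f}}
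\newcommand{\str}{\mathrm{s}}

\title{A Short Proof of Conservativity for Two-Level Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a shorter proof of Capriotti's theorem that two-level type theory is conservative over its fibrant fragment. We keep the full generality of the theorem. The fibrant type former is any regular algebraic one, the strict type former is any set-theoretic one, and the coercion between the fragments preserves $\Pi$, $\Sigma$ and unit types on the nose.

The original proof replaces the types of the syntax by formal expressions, passes to presheaves, and must then carry strict preservation through the Yoneda embedding. We pass to presheaves first. Strict preservation then follows from one use of the universal property of a free algebra, in a way that applies to any two-level model and leaves its strict fragment untouched.
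\end{abstract}

\section{Introduction}

In homotopy type theory, an equality is a path, and every construction respects homotopy equivalence. This is the strength of the theory, but it leaves no way to say that an equation holds strictly. \emph{Two-level type theory} \cite{hts,ack,thesis} provides one. It surrounds the usual types, now called \emph{fibrant}, with a second theory of \emph{strict} types, and coerces the former into the latter.

To use the larger theory as a tool for studying the smaller one, we need \emph{conservativity}: a type of the original theory that becomes inhabited in the two-level theory should have been inhabited already. This is the main metatheorem of Capriotti's thesis \cite[Theorem 3.2.14]{thesis}.

The natural plan is to interpret the two-level theory in presheaves on the syntax of the original one. Three things stand in the way. The type formers are arbitrary, so they cannot be treated one at a time. The Yoneda embedding preserves context extension only up to isomorphism, so initiality does not apply to it directly. Most seriously, the coercion must preserve $\Pi$, $\Sigma$ and unit types strictly, and the obvious coercion in presheaves does not.

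\subsection{Overview}

Let $\HH$ be the syntax of the original theory and $\Syn$ that of the two-level theory, and let the superscript $\fib$ denote a fibrant fragment. We construct morphisms of models
\begin{equation}\label{eq:zigzag}
\Syn^\fib \longrightarrow \M^\fib \longrightarrow \widehat{\HH}^{\,\fib} \xleftarrow{\ y\ } \HH .
\end{equation}
Here $\widehat\HH$ is the presheaf model with its obvious coercion, and $\M$ is obtained from it by making the coercion strict. If a type of $\HH$ holds in $\Syn^\fib$, it holds in the next two models by following the arrows. It then holds in $\HH$, because the Yoneda embedding $y$ is bijective on terms.

Section~\ref{sec:formers} recalls the definitions and proves two lemmas about type formers. Section~\ref{sec:two} constructs \eqref{eq:zigzag} and proves the theorem.

\subsection{Contributions}

The contribution is a proof, consisting of the following steps.
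\begin{itemize}
\item Proposition~\ref{prop:strict} makes the coercion strict. This is the main simplification. In \cite{thesis}, strictness takes a comonad of formal types, a coalgebra structure on the syntax, a new version of the Yoneda embedding defined by recursion, and a computation with dependent products of presheaves (items 3.2.8, 3.2.9, 3.2.12 and 3.2.13 there). We introduce formal types \emph{after} taking presheaves, so both fragments already share a category of contexts. The coercion just evaluates a formal type with the strict type formers.
\item Lemma~\ref{lem:dense} lifts arbitrary type formers to presheaves by one induction on types. It replaces the theory of weak morphisms of the rule framework and their uniqueness up to isomorphism (items 2.2.5 and 3.2.2--3.2.4).
\item Lemma~\ref{lem:holds} handles morphisms that preserve context extension only up to isomorphism, using ordinary initiality. It replaces item 2.7.6.
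\end{itemize}

\subsubsection{Declaration of sources}

The theorem, the definitions needed to state it, and the idea of evaluating formal types with strict type formers are Capriotti's. None of the results of \cite{thesis} listed above is used. Proving conservativity with presheaves goes back to Hofmann \cite{hofmann}, and describing type formers inside a presheaf category to Awodey \cite{awodey}. Lemma~\ref{lem:dense} adapts the standard proof that sheaves form an exponential ideal \cite[A4.3]{elephant}. Lemma~\ref{lem:holds} uses the pseudolimit of an arrow, a device from two-dimensional monad theory \cite{bkp}.

\subsection{Related Work}

The closest later work is by Annenkov, Capriotti, Kraus and Sattler \cite[Sections 2.5 and 2.6]{acks}. They prove conservativity over homotopy type theory by means of presheaves, first for a coercion that preserves type formers only up to isomorphism. For a strict coercion \cite[Proposition 2.19]{acks}, they modify the strict types of the presheaf model, using a case distinction, and then re-establish the type formers of their strict fragment. That result needs no regularity, but it concerns a particular strict theory and does not imply Theorem~\ref{thm:main} (compare Remark~\ref{rem:sharp}). In our proof the strict fragment never changes, so nothing about it has to be re-established.

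Kov\'acs \cite{kovacs} proves a stronger form of conservativity for a particular theory whose coercion is not strict. Conservativity is also treated in \cite[Section 6.6]{bocquet-thesis}, and \cite{kraus} gives a recent account of the literature. Results close to Lemma~\ref{lem:holds}, comparing weak and strict morphisms out of the syntax in other frameworks, appear in \cite{uemura,bocquet}.

\section{Type theory and type formers}\label{sec:formers}

We first recall the framework of \cite[Chapter 2]{thesis}, unfolding its definitions into the form in which we use them.

\subsection{Categories with families}

A \emph{category with families} (CwF) \cite{dybjer} is a category $\C$ with a chosen terminal object $1$, a presheaf $\Ty$ of types, a presheaf $\Tm$ of terms on the category of elements of $\Ty$, and a choice of context extensions. The extension of $\Gamma$ by $A\in\Ty(\Gamma)$ is a map $p_A:\Gamma.A\to\Gamma$ with a term $v_A$ of $A[p_A]$. Through these, maps $\langle\sigma,a\rangle:\Delta\to\Gamma.A$ correspond bijectively to pairs of $\sigma:\Delta\to\Gamma$ and $a\in\Tm(\Delta,A[\sigma])$. The induced map $\sigma^+:\Delta.A[\sigma]\to\Gamma.A$ is invertible if $\sigma$ is. A type is \emph{inhabited} if it has a term.

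\begin{defn}
A \emph{CwF morphism} $F:\C\to\D$ is a functor with natural actions on types and terms, such that $F1$ is terminal and each map
\[
\phi_A=\langle Fp_A,Fv_A\rangle : F(\Gamma.A)\to F\Gamma.FA
\]
is invertible. It is \emph{split} if $F1=1$ and each $\phi_A$ is an identity. It is \emph{bijective on types} if each map $\Ty(\Gamma)\to\Ty(F\Gamma)$ is a bijection, and similarly for terms.
\end{defn}

The presheaf category $\widehat\C$ is a CwF. A type $X$ over $P$ is a presheaf on the category of elements of $P$, and its terms are its sections, which form a set $\Sec(P,X)$. This CwF models extensional type theory \cite{hofmann}, which we use as its internal language. The types $1$, $\Sigma$ and $\Eq$ are computed pointwise. An element of $(\Pi_XY)(\Gamma,\theta)$ is a family
\[
f(\sigma,x)\in Y(\Delta,\theta[\sigma],x)
\qquad\text{for }\sigma:\Delta\to\Gamma,\ x\in X(\Delta,\theta[\sigma]),
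\]
that is natural: $f(\sigma,x)[\tau]=f(\sigma\tau,x[\tau])$.

As in \cite{thesis}, we work in a hierarchy of set-theoretic universes and leave the levels implicit. In particular, presheaves on $\widehat\C$ take values in a larger universe, and ``all models'' includes presheaf models.

\subsection{Type formers and structures}

The \emph{rule framework} $RF$ is the extensional type theory whose types are generated by
\[
\U,\qquad \El(t)\ \ (t:\U),\qquad 1,\qquad \Sigma_XY,\qquad \Eq_X(a,b),\qquad \Pi_XY .
\]
Every CwF $\C$ gives an interpretation of $RF$ in $\widehat\C$, with $\Ty$ for $\U$ and $\Tm$ for $\El$. We write $\Theta^\C$, $X^\C$, $t^\C$ for the interpretations of contexts, types and terms.

\begin{defn}
A \emph{type former} is a closed type $\Phi$ of $RF$; a context is identified with its iterated $\Sigma$-type. A \emph{$\Phi$-structure} on $\C$ is a global element of $\Phi^\C$, and a \emph{$\Phi$-CwF} is a CwF equipped with one.
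\end{defn}

The basic type former $\T$ describes an element $\tUnit:\U$ and elements $\tPi(A,B),\tSig(A,B):\U$, for $A:\U$ and $B:\El\,A\to\U$, together with isomorphisms
\begin{equation}\label{eq:T}
\begin{aligned}
\El\,\tUnit&\cong 1,\\
\El\,\tPi(A,B)&\cong (a:\El\,A)\to\El(Ba),\\
\El\,\tSig(A,B)&\cong (a:\El\,A)\times\El(Ba).
\end{aligned}
\end{equation}
We leave these isomorphisms implicit. A \emph{model} is a $\T$-CwF. A type former \emph{over $\T$} is one of the form $\Phi=\Sigma_\T\Phi'$, and its $\Phi$-CwFs are called \emph{$\Phi$-models}.

\subsection{Morphisms}

Preservation of structure is defined by a logical relation. Fix a CwF morphism $F:\C\to\D$. For each $\Gamma$ in $\C$, environments $\theta\in\Theta^\C(\Gamma)$ and $\theta'\in\Theta^\D(F\Gamma)$ are related when their components are. Given related environments and a type $X$ over $\Theta$, the relation $\sim_F$ between $X^\C(\Gamma,\theta)$ and $X^\D(F\Gamma,\theta')$ is as follows.
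\begin{itemize}
\item At $\U$ and $\El(t)$, we have $x\sim_F x'$ when $Fx=x'$.
\item At $1$ and $\Eq$, all elements are related. At $\Sigma$, pairs are related componentwise.
\item At $\Pi$, we have $f\sim_F f'$ when $f(\sigma,x)\sim_F f'(F\sigma,x')$ for all $\sigma:\Delta\to\Gamma$ and all $x\sim_F x'$ over $\Delta$.
\end{itemize}
These relations are stable under substitution in $\C$. By their definition, they are respected by variables, pairing, projections, abstraction, application and reflexivity. Thus every term of $RF$ takes related values in related environments, which is why the clause for $\El(t)$ makes sense.

\begin{defn}
Let $\C$ and $\D$ carry $\Phi$-structures $s$ and $s'$. Then $F$ is a \emph{$\Phi$-morphism} if $s_\Gamma\sim_F s'_{F\Gamma}$ for all $\Gamma$.
\end{defn}

If $\Phi$ is over $\T$, a $\Phi$-morphism is in particular a $\T$-morphism.

We need one case explicitly. Consider two models $(\U,\El)$ and $(\U',\El')$ on the same category, and work in the internal language of its presheaves. A map $r:\U\to\U'$ with isomorphisms $e_A:\El\,A\cong\El'(rA)$ is a CwF morphism over the identity functor, since $\phi_A$ is then invertible by the Yoneda lemma. The only family related to $B:\El\,A\to\U$ is $B'=r\circ B\circ e_A^{-1}$. Hence $(r,e)$ is a $\T$-morphism exactly when
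\begin{equation}\label{eq:Tmor}
\begin{aligned}
r\,\tUnit&=\tUnit',\\
r\,\tPi(A,B)&=\tPi'(rA,B'), &\qquad e_{\tPi(A,B)}(f)(e_Aa)&=e_{Ba}(fa),\\
r\,\tSig(A,B)&=\tSig'(rA,B'), & e_{\tSig(A,B)}(a,b)&=(e_Aa,\,e_{Ba}b).
\end{aligned}
\end{equation}
These equations are preserved under composition of such morphisms.

\subsection{Lifting type formers}

Let $F:\C\to\D$ be a CwF morphism, and let $F^*:\widehat\D\to\widehat\C$ be restriction along $F$.

\begin{defn}
A type $Y$ over a presheaf $Z$ on $\D$ is \emph{local} if, for every $w:W\to Z$, the restriction map
\[
\Sec(W,Y[w])\to\Sec(F^*W,F^*(Y[w]))
\]
is a bijection. We call $F$ \emph{dense} if it is fully faithful, it is bijective on types and terms, and the types $\Ty$ and $\Tm$ of $\widehat\D$, over $1$ and $\Ty$ respectively, are local.
\end{defn}

Locality is stable under substitution. If the functor $F$ is an equivalence, then so is $F^*$, and every type is local. So an equivalence that is bijective on types and terms is dense.

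\begin{lem}\label{lem:dense}
Let $F:\C\to\D$ be dense and let $\Phi$ be any type former. Given a $\Phi$-structure on either of $\C$ and $\D$, there is a unique one on the other that makes $F$ a $\Phi$-morphism.
\end{lem}

\begin{proof}
We show by induction on a type $X$ of $RF$, in any context $\Theta$, that
\begin{enumerate}
\item[(a)] $X^\D$ is local;
\item[(b)] for related $\theta$ and $\theta'$, the relation $\sim_F$ is the graph of a bijection $X^\C(\Gamma,\theta)\cong X^\D(F\Gamma,\theta')$.
\end{enumerate}
This suffices. By (a), global elements of $\Phi^\D$ correspond to those of $F^*\Phi^\D$, and by (b) the relation $\sim_F$ is an isomorphism $\Phi^\C\cong F^*\Phi^\D$.

For $\U$ and $\El(t)$, both claims hold by density, and for $1$ they are trivial. For $\Sigma_XY$, sections and elements are pairs, and we apply the induction hypothesis to each component in turn. For $\Eq_X(a,b)$, all the sets concerned have at most one element. The bijections given by (a) and (b) for $X$ match the values of $a$ on the two sides, and likewise those of $b$. So $a$ and $b$ agree on one side exactly when they agree on the other.

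It remains to treat $\Pi_XY$. For (a), we omit the superscript $\D$ and the substitution along $w:W\to\Theta^\D$. Define $\kappa:F^*\Pi_XY\to\Pi_{F^*X}F^*Y$ by $(\kappa f')(\sigma,x')=f'(F\sigma,x')$, and consider
\[
\Sec(W,\Pi_XY)\xrightarrow{\ \rho\ }\Sec(F^*W,F^*\Pi_XY)\xrightarrow{\ \kappa_*\ }\Sec(F^*W,\Pi_{F^*X}F^*Y),
\]
where $\rho$ is restriction. After uncurrying, the composite is the restriction map $\Sec(W.X,Y)\to\Sec(F^*(W.X),F^*Y)$. It is bijective because $Y$ is local.

Take first $W=y(F\Gamma)$, with $w$ given by any $\theta'\in\Theta^\D(F\Gamma)$. Since $F$ is fully faithful, $F^*W\cong y\Gamma$. By the Yoneda lemma, $\rho$ is then bijective and $\kappa_*$ is the component of $\kappa$ at $(\Gamma,\theta')$. Thus $\kappa$ is an isomorphism. It follows that $\rho$ is bijective for every $W$, which is (a).

The bijections (b) for $X$ and $Y$ commute with substitution, so they identify the natural families in $(\Pi_XY)^\C(\Gamma,\theta)$ with those in $(\Pi_{F^*X^\D}F^*Y^\D)(\Gamma,\theta')$. By definition, $f\sim_F f'$ says that $f$ is identified with $\kappa f'$. As $\kappa$ is invertible, (b) follows.
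\end{proof}

\subsection{Special type formers}

\begin{defn}
A type former $\Phi$ is \emph{algebraic} if $\Phi$-morphisms are closed under composition and the category of $\Phi$-CwFs and split $\Phi$-morphisms has an initial object $\HH$. A type former $\Psi$ is \emph{set-theoretic} if the CwF of presheaves on any small category has a $\Psi$-structure.
\end{defn}

In \cite{thesis}, closure under composition is imposed in a more general form, called flatness. We need only the instance above.

Let $\Phi$ be algebraic. For a $\Phi$-CwF $\C$, write $I_\C:\HH\to\C$ for the unique split $\Phi$-morphism. A type $A$ of $\HH$, in any context, \emph{holds in $\C$} if $I_\C A$ is inhabited.

\begin{lem}\label{lem:holds}
Let $\Phi$ be algebraic and let $F:\C\to\D$ be a $\Phi$-morphism, not necessarily split. If $A$ holds in $\C$, then it holds in $\D$. The converse is true if $F$ is bijective on terms.
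\end{lem}

\begin{proof}
We replace $F$ by a span $\C\xleftarrow{L}\K\xrightarrow{R}\D$ of split $\Phi$-morphisms.

An object of $\K$ is a triple $k=(\Gamma,\Delta,i_k)$ with $i_k:\Delta\to F\Gamma$ an isomorphism in $\D$. Morphisms, types and terms are those of the first components in $\C$. The terminal object is $(1,1,!)$, and
\[
k.B=\bigl(\Gamma.B,\ \Delta.(FB)[i_k],\ \phi_B^{-1}\circ i_k^+\bigr).
\]
The first projection $L$ is a split CwF morphism. Define $R$ by
\[
Rk=\Delta,\qquad R\sigma=i_k^{-1}\circ F\sigma\circ i_l\quad(\sigma:l\to k),\qquad RB=(FB)[i_k],\qquad Rb=(Fb)[i_k].
\]
The definition of $k.B$ gives $R(k.B)=Rk.RB$, $Rp_B=p_{RB}$ and $Rv_B=v_{RB}$, so $R$ is split too.

The functor $L$ is fully faithful and has the section $\Gamma\mapsto(\Gamma,F\Gamma,\id)$. It is therefore an equivalence, and $L$ is dense. By Lemma~\ref{lem:dense}, $\K$ has a $\Phi$-structure making $L$, and hence $FL$, a $\Phi$-morphism.

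The morphism $R$ differs from $FL$ only by the natural isomorphism $i$. By induction on the types of $RF$, for environments and elements over $k$ we have
\[
x\sim_{FL}x'\quad\Longleftrightarrow\quad x\sim_R x'[i_k].
\]
At $\U$ and $\El$ this is the definition of $R$, and at $1$, $\Sigma$ and $\Eq$ it is immediate. At $\Pi$ it follows from the invertibility of $i_l$ and the naturality equation
\[
(f'[i_k])(R\sigma,x'[i_l])=f'(F\sigma,x')[i_l].
\]
The $\Phi$-structure $s'$ of $\D$ is a global element, so $s'_{FLk}[i_k]=s'_{Rk}$. Thus $R$ is a $\Phi$-morphism.

Initiality now gives $LI_\K=I_\C$ and $RI_\K=I_\D$. Therefore $I_\D A=(FI_\C A)[i_k]$, where $k$ is the context of $I_\K A$. So $A$ holds in $\D$ exactly when $F(I_\C A)$ is inhabited, and both claims follow.
\end{proof}

\section{Two-level type theory}\label{sec:two}

We now turn to models with two kinds of types, and construct the morphisms in \eqref{eq:zigzag}.

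\begin{defn}
A \emph{two-level CwF} $\D$ consists of a CwF $\D^\str$, called the \emph{strict fragment}, a presheaf $\Ty^\fib$ on it, and a natural map $|{-}|:\Ty^\fib\to\Ty^\str$. The \emph{fibrant fragment} $\D^\fib$ is the CwF on the same category with types $\Ty^\fib$, in which the terms and the context extension of $A$ are those of $|A|$. The \emph{coercion} $\D^\fib\to\D^\str$ acts by $|{-}|$ on types and by the identity on contexts and terms.
\end{defn}

\begin{defn}\label{def:model}
Let $\Phi$ and $\Psi$ be type formers over $\T$. A \emph{weak $(\Phi,\Psi)$-model} is a two-level CwF with a $\Phi$-structure on its fibrant fragment and a $\Psi$-structure on its strict fragment. It is a \emph{$(\Phi,\Psi)$-model} if the coercion is a $\T$-morphism.
\end{defn}

A morphism of such models consists of a $\Phi$-morphism of fibrant fragments and a $\Psi$-morphism of strict fragments that commute with the coercions. As for $\HH$, initiality refers to split morphisms. Note that a weak model requires no compatibility at all between its two structures.

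\subsection{Presheaf models}

For a CwF $\C$, we make $\widehat\C$ a two-level CwF. Its strict fragment is the usual presheaf CwF, and
\[
\Ty^\fib(P)=\widehat\C(P,\Ty),\qquad |A|(\Gamma,x)=\Tm(\Gamma,A(x)).
\]

\begin{lem}\label{lem:yoneda}
The Yoneda embedding is a dense CwF morphism $y:\C\to\widehat\C^{\,\fib}$.
\end{lem}

\begin{proof}
By the Yoneda lemma, $y$ is fully faithful, and evaluation at $\id_\Gamma$ identifies fibrant types over $y\Gamma$ and their terms with types and terms over $\Gamma$. This gives bijective actions on types and terms. The presheaf $y1$ is terminal, and $\phi_A:y(\Gamma.A)\to y\Gamma.|yA|$ is the bijection that defines context extension.

For locality, let $W$ be a presheaf on $\widehat\C$, and let $g$ be a section over $y^*W$ of either $y^*\Ty^\fib$ or $y^*(\Tm^\fib[A])$, where $A:W\to\Ty^\fib$. Thus $g$ assigns a type, or a term, of $\C$ over $\Gamma$ to each element of $W(y\Gamma)$, naturally in $\Gamma$. By naturality, any extension $\bar g$ of $g$ to $W$ satisfies
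\[
\bar g(w)(x)=g(w[x])\qquad\text{for }w\in W(P),\ x:y\Gamma\to P.
\]
Conversely, this formula defines an extension. It is natural in $x$ because $g$ is natural, it is natural in $P$ because $w[h][x]=w[hx]$, and it returns $g(w)$ for $x=\id$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3.2.4]{thesis} treats $y^*$ as an equivalence, which it is not in general. If $\C$ is the terminal category, $y^*$ evaluates a presheaf on sets at a singleton, and so does not distinguish the empty presheaf from the one represented by $\emptyset$. Density is the weaker property that does hold, and it is enough.
\end{remark}

\subsection{Regular type formers}

Let $\C$ be a model, and write $(\U,\El)$ for its types and terms in the internal language of $\widehat\C$. An \emph{algebra over $\U$} is a presheaf $G$ with a map $\beta:G\to\U$, an element $\tUnit:G$, and operations
\[
\tPi,\tSig:(g:G)\to(\El(\beta g)\to G)\to G,
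\]
such that $\beta\,\tUnit=\tUnit$, $\beta\,\tPi(g,h)=\tPi(\beta g,\beta\circ h)$, and likewise for $\tSig$.

Let $\epsilon:\U^*\to\U$ be the free algebra on $\id:\U\to\U$. Freeness means that, for any algebra $G$, a section of $\beta$ extends uniquely to a map of algebras $\U^*\to G$ over $\U$. Concretely, the elements of $\U^*(\Gamma)$ are \emph{formal types}. These are finite trees of the form $\eta(A)$, $\tUnit$, $\tPi(X,Y)$ or $\tSig(X,Y)$, with $A\in\Ty(\Gamma)$, $X\in\U^*(\Gamma)$ and $Y\in\U^*(\Gamma.\epsilon X)$. The map $\epsilon$ evaluates a tree in $\C$.

The model $E^*\C$ has the same category as $\C$, and $\U^*$ as its types. The terms and the context extension of $X$ are those of $\epsilon X$. Its $\T$-structure consists of the operations of $\U^*$ and the isomorphisms \eqref{eq:T} of $\C$. Evaluation is a $\T$-morphism $\epsilon:E^*\C\to\C$.

\begin{defn}\label{def:regular}
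A type former $\Phi$ over $\T$ is \emph{regular} if, for every $\Phi$-model $\C$, the $\T$-structure of $E^*\C$ extends to a $\Phi$-structure for which $\epsilon$ is a $\Phi$-morphism.
\end{defn}

For flat $\Phi$, regularity in \cite[Definition 3.2.11 and the paragraph after it]{thesis} says that $E^*$, with counit $\epsilon$, is a comonad on $\Phi$-model structures. Of this, we have kept only the counit.

\begin{prop}\label{prop:strict}
Let $\Phi$ be regular and algebraic, and let $\D$ be a weak $(\Phi,\Psi)$-model. Then there are a $(\Phi,\Psi)$-model $\M$ with $\M^\str=\D^\str$ and a $\Phi$-morphism $\M^\fib\to\D^\fib$.
\end{prop}

\begin{proof}
Work in the internal language of $\widehat\D$, writing $(\U,\El)$ for the fibrant fragment and $(\U^\str,\El^\str)$ for the strict one. Let
\[
G=(A:\U)\times(A':\U^\str)\times(\El\,A\cong\El^\str A').
\]
We make $G$ an algebra over $\U$ through its first projection. Its unit is $(\tUnit,\tUnit^\str,!)$. Given $g=(A,A',e)$ and $h(a)=(B_a,B'_a,e_a)$ for $a:\El\,A$, put $C=\lambda a'.\,B'_{e^{-1}a'}$ and
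\begin{align*}
\tPi(g,h)&=\bigl(\tPi(A,B),\ \tPi^\str(A',C),\ f\mapsto\lambda a'.\,e_{e^{-1}a'}(f(e^{-1}a'))\bigr),\\
\tSig(g,h)&=\bigl(\tSig(A,B),\ \tSig^\str(A',C),\ (a,b)\mapsto(ea,\,e_ab)\bigr).
\end{align*}
The third components are isomorphisms by \eqref{eq:T}, since $e$ and all the $e_a$ are.

By freeness, the section $A\mapsto(A,|A|,\id)$ extends to a map of algebras
\[
\U^*\to G,\qquad X\mapsto(\epsilon X,\,rX,\,e_X).
\]
Preservation of the three operations gives exactly the equations \eqref{eq:Tmor}. So $(r,e):E^*\D^\fib\to\D^\str$ is a $\T$-morphism.

Let $\M$ have the strict fragment $\D^\str$, with its $\Psi$-structure, the fibrant types $\U^*$, and the coercion $r$. There is a CwF morphism $J:\M^\fib\to E^*\D^\fib$ that is the identity on contexts and types and renames terms by $e^{-1}$. It is dense, as its functor is the identity. By regularity, $E^*\D^\fib$ is a $\Phi$-model, so by Lemma~\ref{lem:dense} there is a $\Phi$-structure on $\M^\fib$ making $J$ a $\Phi$-morphism.

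The coercion of $\M$ is the composite $(r,e)\circ J$ of two $\T$-morphisms, so $\M$ is a $(\Phi,\Psi)$-model. The required $\Phi$-morphism is $\epsilon\circ J$.
\end{proof}

\subsection{Conservativity}

\begin{thm}[{\cite[Theorem 3.2.14]{thesis}}]\label{thm:main}
Let $\Phi$ and $\Psi$ be type formers over $\T$, with $\Phi$ regular and algebraic and $\Psi$ set-theoretic. Suppose there is an initial $(\Phi,\Psi)$-model $\Syn$, and let $H:\HH\to\Syn^\fib$ be the unique morphism from the initial $\Phi$-model. For every context $\Gamma$ of $\HH$ and every $A\in\Ty(\Gamma)$, if $HA$ is inhabited, then so is $A$.
\end{thm}

\begin{proof}
The strict fragment of $\widehat\HH$ has a $\Psi$-structure because $\Psi$ is set-theoretic. By Lemmas~\ref{lem:yoneda} and~\ref{lem:dense}, its fibrant fragment has a $\Phi$-structure making $y$ a $\Phi$-morphism. So $\widehat\HH$ is a weak $(\Phi,\Psi)$-model. Proposition~\ref{prop:strict} turns it into a $(\Phi,\Psi)$-model $\M$, which receives a morphism from $\Syn$. We obtain $\Phi$-morphisms
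\[
\Syn^\fib \longrightarrow \M^\fib \longrightarrow \widehat{\HH}^{\,\fib} \xleftarrow{\ y\ } \HH .
\]
By hypothesis, $A$ holds in $\Syn^\fib$. By Lemma~\ref{lem:holds}, it holds in $\M^\fib$ and then in $\widehat\HH^{\,\fib}$. Since $y$ is bijective on terms, the same lemma shows that it holds in $\HH$. As $I_\HH$ is the identity, $A$ is inhabited.
\end{proof}

Regularity was used only to construct $\M$. Omitting that step proves conservativity of the initial \emph{weak} $(\Phi,\Psi)$-model for every algebraic $\Phi$ over $\T$, as anticipated in \cite[Section 3.2.3]{thesis}. For a strict coercion, the hypothesis cannot be dropped.

\begin{remark}\label{rem:sharp}
Write $A\Rightarrow B$ for the non-dependent $\tPi$-type. Let $\Phi$ extend $\T$ by a type $X$ and the equation $(X\Rightarrow\tUnit)=(\tUnit\Rightarrow\tUnit)$. Let $\Psi$ extend $\T$ by a rule giving a term of any type $A$ such that $(A\Rightarrow\tUnit)=(\tUnit\Rightarrow\tUnit)$. These rules are essentially algebraic, so $\HH$ and $\Syn$ exist.

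The type former $\Psi$ is set-theoretic. Indeed, a natural family $f(\sigma,x)$ is a function and so determines its domain, and the equation then forces every fibre of $A$ to be a singleton. Since the coercion of $\Syn$ is strict, $X$ is inhabited in $\Syn$. It is not inhabited in $\HH$: consider the model whose contexts are sets and whose types are subsets of the context, with implication for $\tPi$ and the empty subset for $X$.

In this example every $E^*\C$ does carry a $\Phi$-structure, with $\tUnit$ for $X$. So the condition on $\epsilon$ in Definition~\ref{def:regular} cannot be dropped either.
\end{remark}

\subsection{Two-level type formers}

The variant \cite[Theorem 3.3.3]{thesis} lets $\Psi$ mention both fragments. In exchange, it takes the existence of a suitable presheaf model as a hypothesis. Call a $\Phi$-model $\C$ regular if there is a $\Phi$-morphism $\C\to E^*\C$ over the identity functor. For such $\C$, the hypothesis supplies a two-level $\Psi$-model $\M$ on $\widehat\C$, for which $y:E^*\C\to\M^\fib$ is a $\Phi$-morphism bijective on terms.

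This variant follows from Lemma~\ref{lem:holds} alone. Initiality gives $\epsilon\circ I_{E^*\HH}=\id$, so $I_{E^*\HH}$ lies over the identity functor and $\HH$ is regular. Taking $\C=\HH$, and writing $\Syn$ for the initial two-level $\Psi$-model, we apply the lemma along
\[
\Syn^\fib\longrightarrow\M^\fib\xleftarrow{\ y\ }E^*\HH\xrightarrow{\ \epsilon\ }\HH .
\]

\section{Further work}

Regularity is a real restriction. It fails when $\Phi$ describes an inhabited universe whose decoding commutes strictly with $\tPi$. Indeed, if $\C$ has one context, one type and one term, then the only code in $E^*\C$ would have to decode to a finite tree $X$ with $X=\tPi(X,X)$. Such universes are covered by the weak version of Theorem~\ref{thm:main}, and, for a particular strict theory, by \cite{acks}. It would be useful to have one condition on the pair $(\Phi,\Psi)$ that accounts for both strictness results and excludes the example of Remark~\ref{rem:sharp}.

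\end{document}
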